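\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\bk{{\bf k}}
\def\bg{{\bf g}}
\def\bx{{\bf x}}
\def\bv{{\bf v}}
\def\bq{{\bf q}}
\def\buu{{\bf u}}
\def\bz{{\bf 0}}
\def\mcc{{\mathcal C}}
\def\mcp{{\mathcal P}}
\def\mcr{{\mathcal R}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An Elementary Proof of the Double Dirac Cone\\
for Super Honeycomb Lattice Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A double Dirac cone is a pair of tangent cones which issue from a fourfold
degenerate point of a band structure. Cao and Zhu proved that the operator
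$-\Delta+\epsilon V$, with $V$ a bounded super honeycomb lattice potential, has
such a cone at the $\Gamma$ point for all real $\epsilon$ outside a discrete
set. We give a short, self-contained proof of this theorem. First, we show that
one Taylor coefficient of a characteristic polynomial detects both the exact
multiplicity and the nonzero slope of the cone. We then sum the squares of this
coefficient over the eigenvalues below a wide gap of the free Laplacian. The sum
is an analytic function of $\epsilon$ whose zeros contain the exceptional
couplings. No eigenvalue or eigenfunction has to be continued through a
crossing.
\end{abstract}

{\small {\bf MSC codes}: 35Q40, 35P99, 47A55}

\tableofcontents

\section{Introduction}\label{sec-intro}

Conical intersections of energy bands govern wave propagation in many periodic
media. The best known example is graphene, where two bands meet at each corner
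of the Brillouin zone. If a honeycomb structure is described in a cell three
times as large, the corners are folded onto the center $\Gamma$ of the zone, and
the two cones form a double Dirac cone. This configuration is the starting point
of a well-known design of photonic edge states \cite{WH}, and the modes which
bifurcate from it have been analyzed in \cite{CZ2,AQ}.

The study of single cones goes back to the tight-binding model of Wallace
\cite{Wal}. Grushin \cite{Gru} treated $-\Delta+\epsilon V$ for small
$\epsilon$. Fefferman and Weinstein \cite{FW} reached generic $\epsilon$ of any
size, using Lyapunov--Schmidt reduction, regularized determinants and a
continuation argument from complex analysis. Berkolaiko and Comech \cite{BC}
gave simpler proofs based on symmetry. Drouot and Lyman \cite{DL} built a
general framework in which the continuation comes from the Rellich--Kato theorem
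on global analytic eigenvalues and eigenfunctions
\cite[Theorem VII.3.9]{Kato}; see \cite{GZ} for a recent use of such analytic
families. The double cone theorem is due to Cao and Zhu \cite{CZ}, who compute a
$4\times4$ bifurcation matrix and refer to \cite{FW} for large $\epsilon$. The
shortest proof we can assemble from this literature folds the single cones of
\cite{BC,DL} onto $\Gamma$. It still has to follow an eigenvalue and its
eigenfunctions along the whole $\epsilon$ axis, through every crossing, in order
to control the multiplicity and the Fermi velocity.

In this paper we prove the theorem of \cite{CZ}, stated as Theorem
\ref{thm-main}, without this continuation. There are two observations.
\begin{enumerate}
\item Evaluate the characteristic polynomial of the bands at an eigenvalue which
symmetry forces to be degenerate. If the coefficient $\beta$ of $|\bk|^2$ is
nonzero, then the multiplicity is minimal \emph{and} the cone has nonzero slope.
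No formula for the Fermi velocity is needed.
\item The spectrum of $-\Delta$ on the hexagonal torus has arbitrarily long
gaps. Hence one gap stays open on any given bounded interval of couplings. The
sum of $\beta^2$ over the degenerate eigenvalues below it is a trace, so it is
analytic in $\epsilon$ however these eigenvalues cross.
\end{enumerate}
It then remains to compute one $3\times3$ determinant near $\epsilon=0$. Besides
basic facts on self-adjoint operators and Sobolev spaces, the proof uses only
Riesz projections, the Chinese remainder theorem and the identity theorem in one
variable.

Several ingredients are borrowed. The symmetry decomposition and the first-order
splitting of the free eigenvalue are those of \cite{FW,CZ}. The idea of reading
the shape of the cone from the rotation invariance of the dispersion relation is
from \cite{BC}. Lemma \ref{lem-matrix} is standard local perturbation theory
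\cite{Kato}. The long gaps are classical; see Richards \cite{Ric} for a
quantitative version. Such gaps are also used to reduce to finite dimensions in
the theory of inertial manifolds \cite{MS}. We prove each of these ingredients
in the form we need. Our contribution is the single criterion $\beta\neq0$ and
the function \eqref{eqn-F} which replaces the continuation.

Section \ref{sec-setting} introduces the potentials, their symmetries and the
reduction to a matrix. In Section \ref{sec-cone} we state the theorem, prove the
criterion, check it for shallow potentials, and pass to all couplings.

\section{Super honeycomb lattice potentials and their symmetries}
\label{sec-setting}

\subsection{The potentials and their bands}

Let $R$ be the clockwise rotation of $\R^2$ by $2\pi/3$, and let
$\tau=e^{2\pi i/3}$. Fix $\buu_1\neq\bz$ and put
\[
\buu_2=-R^*\buu_1,\qquad \bv_1=\tfrac13(2\buu_1-\buu_2),\qquad
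\bv_2=\tfrac13(\buu_1+\buu_2).
\]
Define $\bk_1,\bk_2$ by $\bk_l\cdot\buu_j=2\pi\delta_{lj}$, and set
$\bk_3=-\bk_1-\bk_2$ and $E_0=|\bk_1|^2$. Then $R$ permutes
$\bk_1\mapsto\bk_2\mapsto\bk_3\mapsto\bk_1$, and
\begin{equation}\label{eqn-norm}
|m\bk_1+n\bk_2|^2=E_0\,(m^2-mn+n^2).
\end{equation}

Let $\chi$ be the space of locally square integrable functions with periods
$\buu_1,\buu_2$. Its inner product $\langle f,g\rangle$ is the mean of $\bar fg$
over a cell. The plane waves $e_\bg(\bx)=e^{i\bg\cdot\bx}$, with
$\bg\in\Z\bk_1\oplus\Z\bk_2$, form an orthonormal basis. We write
$\hat f(\bg)=\langle e_\bg,f\rangle$, and $H^s_{per}$ for the Sobolev spaces in
$\chi$.

\begin{definition}[\cite{CZ}]\label{def-V}
A \emph{super honeycomb lattice potential} is a real, even function
$V\in L^\infty(\R^2)$ which is invariant under $R$, has the periods
$\buu_1,\buu_2,\bv_1,\bv_2$, and satisfies
\[
c:=\hat V(\bq_1)\neq0,\qquad\text{where }\bq_1=\bk_1-\bk_2 .
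\]
\end{definition}

Since $V$ is real and even, $c$ is real. The six differences $\bk_l-\bk_j$ with
$l\neq j$ are the vectors $\pm\bq_1,\pm R\bq_1,\pm R^2\bq_1$, so
\begin{equation}\label{eqn-c}
\hat V(\bk_l-\bk_j)=c\qquad(l\neq j).
\end{equation}
Adding a constant to $V$ only translates the bands. We therefore assume
$\hat V(\bz)=0$.

For $\epsilon\in\R$ and $\bk\in\R^2$, the Floquet--Bloch operator
\[
H(\epsilon,\bk)=-\Delta-2i\bk\cdot\nabla+|\bk|^2+\epsilon V
\]
is self-adjoint on $\chi$ with domain $H^2_{per}$. It has compact resolvent and
is bounded below by $-|\epsilon|\,\|V\|_\infty$. Its eigenvalues
$\mu_1(\bk)\le\mu_2(\bk)\le\cdots$ are the bands of $-\Delta+\epsilon V$. The
$\Gamma$ point is $\bk=\bz$. Eigenvalues are always repeated according to
multiplicity.

\subsection{Function spaces and symmetries}

Put $\mcr f(\bx)=f(R^*\bx)$, $\mcp f(\bx)=f(-\bx)$ and $\mcc f=\bar f$.
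Translation by $\bv_2$ multiplies $e_{m\bk_1+n\bk_2}$ by $\tau^{m+n}$. Its
eigenspaces give the orthogonal decomposition
\[
\chi=\chi_0\oplus\chi_+\oplus\chi_- ,
\]
where the three summands are spanned by the plane waves with $m+n\equiv0$, $1$
and $-1\pmod 3$, respectively. We shall also use
\[
X=\chi_0\oplus\chi_+,\qquad \chi_{+,\tau}=\{f\in\chi_+:\ \mcr f=\tau f\}.
\]

\begin{lemma}\label{lem-sym}
The spaces $\chi_0,\chi_+,\chi_-$ reduce $H(\epsilon,\bk)$, and the following
hold.
\begin{enumerate}
\item On each of them, $H(\epsilon,\bk)$ and $H(\epsilon,R\bk)$ have the same
eigenvalues.
\item The eigenvalues of $H(\epsilon,\bk)$ on $\chi_-$ are those of
$H(\epsilon,-\bk)$ on $\chi_+$.
\item The space $\chi_{+,\tau}$ reduces $H(\epsilon,\bz)$. Every eigenvalue on
$\chi_{+,\tau}$ has multiplicity at least two on $\chi_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $H(\epsilon,\bk)$ commutes with translation by $\bv_2$, and
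\[
\mcr H(\epsilon,\bk)=H(\epsilon,R\bk)\mcr,\qquad
\mcp H(\epsilon,\bk)=H(\epsilon,-\bk)\mcp .
\]
We have $\mcr e_\bg=e_{R\bg}$ and $R(m\bk_1+n\bk_2)=-n\bk_1+(m-n)\bk_2$. As
$m-2n\equiv m+n\pmod3$, the unitary $\mcr$ preserves each of the three spaces.
The unitary $\mcp$ exchanges $\chi_+$ and $\chi_-$. This proves 1, 2 and the
first claim of 3.

The antilinear map $\mcp\mcc$ conjugates Fourier coefficients. It preserves
$\chi_+$ and commutes with $\mcr$ and $H(\epsilon,\bz)$. So it takes an
eigenfunction $\phi\in\chi_{+,\tau}$ to an eigenfunction $\psi\in\chi_+$ with
the same eigenvalue and with $\mcr\psi=\bar\tau\psi$. The two are orthogonal.
\end{proof}

\subsection{Reduction to a matrix}

Let the parameter $z$ be either $(\epsilon,\bk)$, or $\epsilon$ alone with
$\bk=\bz$. We call a bounded open interval a \emph{window} at $z_0$ if its
endpoints are not eigenvalues of $H(z_0)$ on $\chi$. By the Neumann series, it
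is then a window at all nearby $z$. Below, analytic means real analytic.

\begin{lemma}\label{lem-matrix}
Let $Y\subset\chi$ be a closed subspace which reduces every $H(z)$. Let $I$ be a
window at $z_0$, and $P$ the spectral projection of $H(z_0)|_Y$ for $I$. For $z$
near $z_0$ there is a matrix $M(z)$ on $\Ran P$, analytic in $z$, whose
eigenvalues are exactly those of $H(z)|_Y$ in $I$. If $H(z_0)=\mu_*$ on
$\Ran P$ for a number $\mu_*$, then
\begin{equation}\label{eqn-first}
M(z)=\mu_*+P\big(H(z)-H(z_0)\big)P+O(|z-z_0|^2).
\end{equation}
\end{lemma}

\begin{proof}
As a bounded operator from $Y\cap H^2_{per}$ to $Y$, $H(z)$ is a polynomial in
$z$. Let $\gamma$ be the circle with diameter $I$. By the Neumann series, the
spectral projection
\[
\Pi(z)=\frac1{2\pi i}\oint_\gamma\big(\zeta-H(z)|_Y\big)^{-1}\,d\zeta
\]
is analytic near $z_0$ as an operator from $Y$ to $Y\cap H^2_{per}$, and
$\Pi(z_0)=P$. When $\|\Pi(z)-P\|<1$, the maps $\Pi(z):\Ran P\to\Ran\Pi(z)$ and
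$P:\Ran\Pi(z)\to\Ran P$ are injective. Since $\Ran P$ has finite dimension, both
are bijective. On $\Ran P$ define
\[
M(z)=\big(P\,\Pi(z)\big)^{-1}P\,H(z)\,\Pi(z).
\]
This matrix is analytic. It satisfies $\Pi(z)M(z)=H(z)\Pi(z)$ on $\Ran P$, so it
is similar to the restriction of $H(z)$ to $\Ran\Pi(z)$. In the last case of the
lemma $P(H(z_0)-\mu_*)=0$, and so
\[
M(z)-\mu_*=\big(P\,\Pi(z)\big)^{-1}P\big(H(z)-H(z_0)\big)\Pi(z).
\]
Substituting $\Pi(z)=P+O(|z-z_0|)$ gives \eqref{eqn-first}.
\end{proof}

\section{Double Dirac cone at the $\Gamma$ point}\label{sec-cone}

\subsection{Main theorem}

\begin{theorem}[{\cite[Theorem 3.1]{CZ}}]\label{thm-main}
Let $V$ be a super honeycomb lattice potential. There is a set $A\subset\R$
without accumulation points such that, for every $\epsilon\in\R\setminus A$, the
bands of $-\Delta+\epsilon V$ have the following properties.
\begin{enumerate}
\item For some $\mu_D\in\R$ and some integer $b\ge1$,
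\[
\mu_b(\bz)<\mu_D=\mu_{b+1}(\bz)=\mu_{b+2}(\bz)=\mu_{b+3}(\bz)=\mu_{b+4}(\bz)
<\mu_{b+5}(\bz).
\]
\item For some $v_F>0$ and all sufficiently small $\bk$,
\[
\begin{aligned}
\mu_{b+j}(\bk)&=\mu_D-v_F|\bk|\big(1+\eta_j(\bk)\big),&\quad j&=1,2,\\
\mu_{b+j}(\bk)&=\mu_D+v_F|\bk|\big(1+\eta_j(\bk)\big),&\quad j&=3,4,
\end{aligned}
\]
with $\eta_j(\bk)=O(|\bk|)$.
\end{enumerate}
\end{theorem}

\subsection{Characteristic polynomial and double Dirac cone}

Let $I$ be a window at $(\epsilon,\bz)$. For small $\bk$, define
\[
p_I(\mu,\epsilon,\bk)=\prod_{\kappa}(\mu-\kappa),\qquad
\beta_I(\mu,\epsilon)=\tfrac14\,\Delta_\bk\,p_I(\mu,\epsilon,\bk)\big|_{\bk=\bz},
\]
where $\kappa$ runs over the eigenvalues of $H(\epsilon,\bk)|_X$ in $I$. By
Lemma \ref{lem-matrix} with $Y=X$, we have $p_I=\det(\mu-M(\epsilon,\bk))$. Thus
$p_I$ and $\beta_I$ are polynomials in $\mu$ with real, analytic coefficients.

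An $R$-invariant linear form on $\R^2$ is zero, and an $R$-invariant quadratic
form is a multiple of $|\bk|^2$. Hence every analytic $f$ with $f(R\bk)=f(\bk)$
satisfies
\begin{equation}\label{eqn-taylor}
f(\bk)=f(\bz)+\tfrac14\Delta f(\bz)\,|\bk|^2+O(|\bk|^3).
\end{equation}
By Lemma \ref{lem-sym} this applies to $p_I$. If $\nu\in I$ is an eigenvalue of
$H(\epsilon,\bz)$ on $\chi_{+,\tau}\subset X$, the constant term vanishes at
$\mu=\nu$, and
\begin{equation}\label{eqn-beta}
p_I(\nu,\epsilon,\bk)=\beta_I(\nu,\epsilon)\,|\bk|^2+O(|\bk|^3).
\end{equation}

\begin{definition}
An eigenvalue $\nu$ of $H(\epsilon,\bz)$ on $\chi_{+,\tau}$ is \emph{conical} if
$\beta_I(\nu,\epsilon)\neq0$ for a window $I$ containing $\nu$.
\end{definition}

The choice of window does not matter. Indeed, shrinking $I$ around $\nu$ removes
from \eqref{eqn-beta} only factors $\nu-\kappa$ which stay away from $0$ and
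$\infty$ as $\bk\to\bz$.

\begin{proposition}\label{prop-cone}
If $H(\epsilon,\bz)$ has a conical eigenvalue $\nu$, then both conclusions of
Theorem \ref{thm-main} hold with $\mu_D=\nu$.
\end{proposition}

\begin{proof}
Choose a window $J$ which contains $\nu$ and no other point of the spectrum of
$H(\epsilon,\bz)$ on $\chi$. Put $\beta=\beta_J(\nu,\epsilon)\neq0$. Let
$M(\bk)$ be the matrix of Lemma \ref{lem-matrix} for $Y=X$, with $\epsilon$
fixed. Its size $r$ is the multiplicity of $\nu$ on $X$.

\emph{Multiplicity.} By \eqref{eqn-first}, $M(\bk)-\nu=O(|\bk|)$. Therefore
\[
p_J(\nu,\epsilon,\bk)=\det(\nu-M(\bk))=O(|\bk|^r),
\]
and \eqref{eqn-beta} forces $r\le2$. By Lemma \ref{lem-sym}, the multiplicity on
$\chi_+$ is at least two and equals the multiplicity on $\chi_-$. So $\nu$ has
multiplicities $0,2,2$ on $\chi_0,\chi_+,\chi_-$, and four on $\chi$.

Let $\phi\in\chi_{+,\tau}$ be an eigenfunction for $\nu$. Then
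$|\phi|\in\chi_0\cap H^1_{per}$ and $\big|\nabla|\phi|\big|\le|\nabla\phi|$
almost everywhere. So the Rayleigh quotient of $|\phi|$ is at most $\nu$, and
there is an eigenvalue $\le\nu$ on $\chi_0$. It is not $\nu$. Hence the number
$b$ of eigenvalues below $\nu$ is at least one, which proves conclusion 1.

\emph{Cone.} By Lemma \ref{lem-matrix}, the number of eigenvalues in a window on
each of $\chi_0,\chi_+,\chi_-$ is constant for small $\bk$. So the two
eigenvalues $\nu+\lambda_-(\bk)\le\nu+\lambda_+(\bk)$ of $M(\bk)$ come from
$\chi_+$. By Lemma \ref{lem-sym}, the eigenvalues in $J$ on all of $\chi$ are
\begin{equation}\label{eqn-four}
\nu+\lambda_\pm(\bk),\qquad \nu+\lambda_\pm(-\bk).
\end{equation}
They are the bands $b+1,\dots,b+4$, because the number of eigenvalues below $J$
is also constant for small $\bk$.

The trace $t=\lambda_++\lambda_-$ and the determinant $d=\lambda_+\lambda_-$ of
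$M(\bk)-\nu$ are analytic, are $R$-invariant and vanish at $\bz$. By
\eqref{eqn-taylor} and \eqref{eqn-beta},
\[
t=O(|\bk|^2),\qquad d=\beta|\bk|^2+O(|\bk|^3).
\]
Thus $0\le(\lambda_+-\lambda_-)^2=t^2-4d=-4\beta|\bk|^2+O(|\bk|^3)$, which shows
that $\beta<0$. With $v_F=\sqrt{-\beta}$ we obtain
\[
\lambda_\pm(\bk)=\tfrac12\big(t\pm\sqrt{t^2-4d}\,\big)=\pm v_F|\bk|+O(|\bk|^2).
\]
Inserting this in \eqref{eqn-four} proves conclusion 2.
\end{proof}

\subsection{Shallow potentials}

\begin{proposition}\label{prop-small}
For all sufficiently small $\epsilon\neq0$, the operator $H(\epsilon,\bz)$ has a
conical eigenvalue $\nu(\epsilon)=E_0-c\epsilon+O(\epsilon^2)$.
\end{proposition}

\begin{proof}
Let $J$ be a window at $(0,\bz)$ which contains $E_0$ and no other eigenvalue of
$-\Delta$. By \eqref{eqn-norm}, the $E_0$-eigenspace on $\chi$ is spanned by the
six waves $e_{\pm\bk_j}$. The three waves $e_{\bk_j}$ lie in $\chi_+$ and the
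others in $\chi_-$. In the basis $e_{\bk_1},e_{\bk_2},e_{\bk_3}$, formulas
\eqref{eqn-first} and \eqref{eqn-c} give, for $Y=X$,
\[
M(\epsilon,\bk)=E_0+B+O(\epsilon^2+|\bk|^2),\qquad
B=\begin{pmatrix}
a_1&c\epsilon&c\epsilon\\ c\epsilon&a_2&c\epsilon\\ c\epsilon&c\epsilon&a_3
\end{pmatrix},\qquad a_j=2\,\bk_j\cdot\bk .
\]
Since $\sum a_j=0$ and $\sum a_j^2=6E_0|\bk|^2$,
\[
\det(\lambda-B)=\lambda^3-3\big(E_0|\bk|^2+c^2\epsilon^2\big)\lambda
-a_1a_2a_3-2c^3\epsilon^3 .
\]
The analytic function $p_J(E_0+\lambda,\epsilon,\bk)$ differs from this cubic by
terms of degree at least four in $(\lambda,\epsilon,\bk)$. Applying
$\frac14\Delta_\bk$ at $\bk=\bz$, we get
\begin{equation}\label{eqn-beta-small}
\beta_J(E_0+\lambda,\epsilon)=-3E_0\lambda+O(\lambda^2+\epsilon^2).
\end{equation}

On $\chi_{+,\tau}$, the $E_0$-eigenspace of $-\Delta$ is spanned by
$e_{\bk_1}+\bar\tau e_{\bk_2}+\tau e_{\bk_3}$. The coordinates of this vector
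sum to zero, so at $\bk=\bz$ it is an eigenvector of $B$ with eigenvalue
$-c\epsilon$. Now \eqref{eqn-first}, with $Y=\chi_{+,\tau}$ and $z=\epsilon$,
gives an eigenvalue $\nu(\epsilon)=E_0-c\epsilon+O(\epsilon^2)$ on
$\chi_{+,\tau}$. By \eqref{eqn-beta-small},
\[
\beta_J(\nu(\epsilon),\epsilon)=3E_0\,c\,\epsilon+O(\epsilon^2),
\]
which is nonzero for small $\epsilon\neq0$ because $c\neq0$.
\end{proof}

\subsection{Proof of the main theorem}

We need one window which serves for a whole interval of couplings.

\begin{lemma}\label{lem-gap}
For every $T>0$ there is $E>E_0$ at distance greater than $T$ from the spectrum
of $-\Delta$ on $\chi$.
\end{lemma}

\begin{proof}
By \eqref{eqn-norm}, it suffices to find arbitrarily many consecutive positive
integers which are not of the form $Q=m^2-mn+n^2$. There are infinitely many
primes $\ell\equiv2\pmod3$, since $3\cdot N!-1$ has such a prime factor and this
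factor exceeds $N$. If such a prime $\ell$ divides $Q$, it divides
$(m+n)Q=m^3+n^3$. Cubing is injective modulo $\ell$, because $3\nmid\ell-1$.
Hence $n\equiv-m$ and $3m^2\equiv Q\equiv0\pmod\ell$. So $\ell$ divides $m$ and
$n$, and $\ell^2$ divides $Q$.

Take distinct primes $\ell_1,\dots,\ell_N$ of this kind. The Chinese remainder
theorem gives an integer $a\ge1$ with $a+j\equiv\ell_j\pmod{\ell_j^2}$ for
$j=1,\dots,N$. None of $a+1,\dots,a+N$ is a value of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $A$ be the set of real $\epsilon$ for which the conclusions fail. Fix $L>0$,
and take $E$ from Lemma \ref{lem-gap} with $T=L\|V\|_\infty$. The spectrum of
$-\Delta$ is nonnegative and contains $0$, so both $E$ and $-E$ are at distance
greater than $T$ from it. For $|\epsilon|<L$ we have
$\|\epsilon V\|_\infty\le T$. Therefore $I=(-E,E)$ is a window at
$(\epsilon,\bz)$ for \emph{every} $\epsilon\in(-L,L)$. On this interval define
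\begin{equation}\label{eqn-F}
F(\epsilon)=\sum_\nu\beta_I(\nu,\epsilon)^2,
\end{equation}
where $\nu$ runs over the eigenvalues of $H(\epsilon,\bz)$ on $\chi_{+,\tau}$
which lie in $I$.

Near any point of $(-L,L)$, let $M_\tau(\epsilon)$ be the matrix of Lemma
\ref{lem-matrix} for $Y=\chi_{+,\tau}$. Substituting it into the polynomial
$\beta_I(\cdot,\epsilon)$, we have
\[
F(\epsilon)=\tr\Big[\beta_I\big(M_\tau(\epsilon),\epsilon\big)^2\Big].
\]
So $F$ is analytic on $(-L,L)$.

The terms of \eqref{eqn-F} are nonnegative, so $F(\epsilon)>0$ exactly when $I$
contains a conical eigenvalue. Since $E_0\in I$, Proposition \ref{prop-small}
shows that $F(\epsilon)>0$ for small $\epsilon\neq0$. By the identity theorem,
the zeros of $F$ do not accumulate in $(-L,L)$. By Proposition \ref{prop-cone},
they contain $A\cap(-L,L)$. As $L$ is arbitrary, $A$ has no accumulation point
in $\R$.
\end{proof}

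\begin{remark}
The Rellich--Kato theorem applies to more general operators than this argument,
which uses the boundedness of $V$ and the arithmetic of the lattice. On the
other hand, it is limited to one parameter, while $F$ is not. Replace
$\epsilon V$ by $\epsilon_1V_1+\dots+\epsilon_dV_d$, where the $V_j$ are super
honeycomb lattice potentials with the same periods. The same proof shows that,
in each ball centered at the origin of $\R^d$, the exceptional couplings lie in
the zero set of a nonzero analytic function.
\end{remark}

\end{document}
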